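\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\partial}
\newcommand{\el}{\mathcal{L}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\title{A short proof of propagation of smallness\\ across an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of C\^arstea and Wang on
propagation of smallness for divergence form elliptic equations whose leading
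coefficients are Lipschitz except for a jump across a $C^2$ hypersurface. Their
proof rests on a Carleman estimate for the transmission problem, which requires
an analysis in tangential frequency. We replace it by two elementary facts: a
Carleman inequality for functions supported away from the interface, and a
compactness lemma in a thin layer around it. The leading coefficients need not
be symmetric, and bounded first order terms are allowed.
\end{abstract}

\section{Introduction}

A solution of an elliptic equation that is bounded in a domain and small in a
ball is also small, at a H\"older rate, on every compact subset. For second order
equations with Lipschitz leading coefficients this is classical, see \cite{ARRV}.
C\^arstea and Wang \cite{CW} showed that the estimate survives, with the same
dependence on the geometry, when the leading coefficients jump across a $C^2$
hypersurface. The purpose of this paper is to give a simpler proof of their
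theorem.

The difficulty is to cross the interface. This has been done with Carleman
estimates for the transmission problem. Doubova, Osses and Puel \cite{DOP}
proved one for scalar coefficients under a sign condition on the jump. Using
microlocal analysis, Le Rousseau and Robbiano \cite{LR} removed that condition,
and Le Rousseau and Lerner \cite{LL} treated general piecewise smooth symmetric
matrices. Piecewise Lipschitz coefficients were reached by Di Cristo, Francini,
Lin, Vessella and Wang \cite{DFLVW}. Their argument, about forty pages long,
factors the operator after a tangential Fourier transform, treats three frequency
regions separately, and patches local estimates with a partition of unity. It
yields the three-region inequality of \cite{FLVW}, from which the theorem is
derived in \cite{CW}. The related results in \cite{DR,FVW} follow the same route,
as does every proof of the theorem known to us.

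The proof below uses none of these results, nor the classical three balls
inequality. It involves no Fourier transform and no traces on the interface, and
it quotes only textbook facts about weak solutions.

\subsection{Notations}

Points of $\R^n$, $n\geq2$, are written $X=(x,y)$, with $x\in\R^{n-1}$ and
$y\in\R$. We write $B_r(P)$ for the open ball, $B_r=B_r(0)$, $Q_r=(-r,r)^n$, and
$\|u\|_E=\|u\|_{L^2(E)}$. All functions are real valued, and $|A|$ is the
operator norm of a matrix $A$.

Let $\Omega\subset\R^n$ be a bounded domain, divided by a hypersurface
$\Sigma\subset\Omega$ into two disjoint open sets $\Omega_\pm$.

\begin{dfn}\label{def-sigma}
The hypersurface $\Sigma$ is \emph{$C^2$ with constants $r_0,K_0$} if each of its
points can be brought to the origin by a rigid motion after which, within
$\Omega\cap\{|x|<r_0,\ |y|\leq\frac12K_0r_0^2\}$, the set $\Omega_\pm$ is given by
$\pm(y-\psi(x))>0$. Here $\psi(0)=0$, $\nabla\psi(0)=0$, and
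$\|\psi\|_{C^2(\{|x|<r_0\})}\leq K_0$.
\end{dfn}

We consider operators
\[
\el u=\nabla\cdot(A\nabla u)+b\cdot\nabla u+qu,\qquad A=(a_{jk})_{jk},
\]
whose coefficients satisfy
\begin{equation}\label{coefficients}
A\xi\cdot\xi\geq\lambda|\xi|^2,\quad \|a_{jk}\|_{C^{0,1}(\Omega_\pm)}\leq M,\quad
\|q\|_{L^\infty(\Omega)}\leq K_1,\quad \|b\|_{L^\infty(\Omega)}\leq K_2,
\end{equation}
with $\lambda>0$. Equations are understood in the weak sense in the whole domain,
which encodes the usual transmission conditions on $\Sigma$.

\subsection{Main result and outline}

\begin{thm}\label{main}
Let $\Sigma$ be $C^2$ with constants $r_0,K_0$, and assume \eqref{coefficients}.
There are $h_0,C_1,C_2>0$ and $\tau\in(0,1)$, depending only on
$n,\lambda,M,K_1,K_2,r_0,K_0$, with the following property. Let $0<h<h_0$ and
$h<r/2$, and let $D\subset\Omega$ be open and connected, with $B_r(x_0)\subset D$
and $\dist(D,\pr\Omega)\geq h$. If $u\in H^1(\Omega)$ satisfies
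\[
\el u=f+\nabla\cdot F,\qquad \|f\|_{\Omega}+\|F\|_{\Omega}\leq\ep,
\]
then
\[
\|u\|_{D}\leq C_1\left(\frac{|\Omega|}{h^n}\right)^{\frac12}
\big(\|u\|_{B_r(x_0)}+\ep\big)^\delta\big(\|u\|_{\Omega}+\ep\big)^{1-\delta},
\qquad \delta=\tau^{\frac{C_2|\Omega|}{h^n}}.
\]
\end{thm}

For $b=0$ this is \cite[Theorem 1.1]{CW}, except that $h_0$ is allowed there to
depend on $\Sigma$ as well. Both $D$ and $B_r(x_0)$ may meet $\Sigma$.

The idea is the following. Suppose that the interface is $\{y=0\}$, and let
$\sigma$ be the large parameter in the Carleman weight. We cut the solution off at
distance $1/\sigma$ from the interface and use a Carleman inequality on each side
separately. This leaves an error in the layer $|y|<1/\sigma$. Magnified by
$\sigma$, the coefficients there are almost constant on each side. A compactness
argument then bounds the error by a small multiple of the energy in
$|y|<3/\sigma$, plus a large multiple of the energy in $2/\sigma<y<3/\sigma$. The
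second term is absorbed by making the weight steep for $y>0$. The usual Carleman
inequality is too weak, by a factor of $\sigma$, to absorb the first. We recover
this factor by adding to the exponent of the weight the bounded function
$e^{-\sigma|y|}$, whose second derivative has size $\sigma^2$ in the layer.

Several ingredients are borrowed. The weight in Section \ref{FLAT}, with a
different slope on each side, is essentially that of \cite{LL,DFLVW}. The
computation in Lemma \ref{carleman} is the classical one, see
\cite[Chapter VIII]{H}, and the use of extra convexity to improve a Carleman
inequality locally is familiar from the work of Koch and Tataru \cite{KT}.
Lemma \ref{layer} is a compactness--uniqueness argument of a standard type, and
the treatment of $f$ and $F$ and the final chain of balls are as in
\cite{ARRV,CW}. What appears to be new is the combination of the two lemmas at
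the scale $1/\sigma$.

Section \ref{TOOLS} contains the two lemmas. In Section \ref{FLAT} we use them to
cross a flat interface. Section \ref{PROOF} proves a three balls inequality and
Theorem \ref{main}, and Section \ref{REMARKS} comments on the scope of the
argument.

\section{Known results and two lemmas}\label{TOOLS}

Fix an ellipticity constant $\mu\in(0,1)$. In Sections \ref{TOOLS} and \ref{FLAT},
$C$ and $c$ denote positive constants depending only on $n$ and $\mu$, and the same
goes for the constants implicit in $O(\cdot)$.

Let $U$ be a ball or a cube centered at the origin. We write $\el\in\V(U,\omega)$
if
\[
A\xi\cdot\xi\geq\mu|\xi|^2,\qquad |A|\leq\mu^{-1},\qquad |b|,|q|\leq\omega
\qquad\text{in }U,
\]
and $A$ is Lipschitz with constant $\omega$ on each of the two sets
$U\cap\{\pm y>0\}$. A \emph{solution} is a function $u\in H^1(U)$ with $\el u=0$.
If $u$ is a solution for an operator in $\V(B_1,\omega)$, if $t\leq1$, and if
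$P+tU\subset B_1$, then $u(P+t\,\cdot)$ is a solution for an operator in
$\V(U,t\omega)$, provided that either $P\in\{y=0\}$ or $P+tU$ does not meet
$\{y=0\}$.

Besides the Rellich and Lax--Milgram theorems and Poincar\'e's inequality, we use
three standard facts.
\begin{itemize}
\item Caccioppoli's inequality: if $\omega\leq1$ and
$U'\subset\subset U''\subset U$ are open, then solutions satisfy
$\|u\|_{H^1(U')}\leq C(n,\mu,U',U'')\|u\|_{U''}$.
\item Solutions are in $H^2_{loc}$ on any open set where $A$ is Lipschitz
\cite[Theorem 8.8]{GT}.
\item Weak solutions of $\nabla\cdot(A\nabla u)=0$ with $A$ constant and elliptic
are real analytic, being harmonic after a linear change of variables.
\end{itemize}

\subsection{A Carleman inequality away from the interface}

The point of the next lemma is the term $\sigma^2e^{-\sigma|y|}$ on the left.

\begin{lem}\label{carleman}
There exist $\omega\in(0,1)$ and $C$, depending only on $n$ and $\mu$, such that
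the following holds. Let $\el\in\V(B_1,\omega)$, $1\leq\sigma\leq\omega s$, and
$\phi=s(y+y^2)-\sigma|x|^2$. If $w\in H^2$ has compact support in one of the half
balls $B_{1/4}\cap\{\pm y>0\}$, then
\begin{equation}\label{carleman-ineq}
\int\big(\sigma+\sigma^2e^{-\sigma|y|}\big)\big(\sigma^2w^2+|\nabla w|^2\big)e^{2\phi}
\leq C\int|\el w|^2e^{2\phi}.
\end{equation}
\end{lem}

\begin{proof}
We work in the half ball that contains the support of $w$. The constants below do
not depend on $\omega$, $s$ or $\sigma$. The antisymmetric part of $A$ and the
coefficients $b,q$ contribute $O(\omega(|w|+|\nabla w|))$ to $\el w$, which is
absorbed by the left side of \eqref{carleman-ineq} when $\omega$ is small. So we
may assume that $\el=\nabla\cdot(A\nabla\,\cdot)$ with $A$ symmetric. Set
\[
\Phi=\phi+e^{-\sigma|y|},\qquad v=e^\Phi w,\qquad
\kappa=\pr_y^2\Phi=2s+\sigma^2e^{-\sigma|y|},
\]
\[
V=A\nabla\Phi,\qquad p=V\cdot\nabla\Phi,\qquad m=a_{nn}\kappa,\qquad
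E=\int\kappa\big(s^2v^2+|\nabla v|^2\big).
\]
Since $1\leq\sigma\leq\omega s$, we have $s\leq\kappa\leq3\omega s^2$,
$|\nabla m|\leq C\omega s\kappa$, and
\[
\nabla\Phi=s(1+2y)e_n+O(\omega s),\qquad
\nabla^2\Phi=\kappa\,e_n\otimes e_n+O(\omega s).
\]
In particular $V_n^2=a_{nn}p+O(\omega s^2)$, and $p\geq cs^2$ for small $\omega$.
As $|\nabla A|\leq C\omega$, it follows that
\begin{gather*}
\pr_jV_k=\kappa\,a_{kn}\delta_{jn}+O(\omega\kappa),\qquad
\nabla\cdot V=m+O(\omega\kappa),\\
\nabla\cdot(pV)=p\,\nabla\cdot V+2\kappa V_n^2+O(\omega s^3)
=3mp+O(\omega\kappa s^2).
\end{gather*}
Now write
\[
e^\Phi\el w=\el v+pv-2V\cdot\nabla v-(\nabla\cdot V)v=S+T+O(\kappa|v|),
\]
where $S=\el v+pv$ and $T=-2V\cdot\nabla v-2mv$. Integration by parts gives
\begin{align*}
-2\int S\,V\cdot\nabla v
&=\int\Big[2\sum_{j,k}(A\nabla v)_j\,\pr_jV_k\,\pr_kv
 -\sum_k\pr_k(V_kA)\nabla v\cdot\nabla v+\nabla\cdot(pV)\,v^2\Big]\\
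&=\int\big[2\kappa(A\nabla v)_n^2-mA\nabla v\cdot\nabla v+3mpv^2\big]+O(\omega E),\\[4pt]
-2\int S\,mv
&=\int\big[2mA\nabla v\cdot\nabla v-2mpv^2+2vA\nabla v\cdot\nabla m\big]\\
&=\int\big[2mA\nabla v\cdot\nabla v-2mpv^2\big]+O(\omega E).
\end{align*}
Adding, we get
$\int ST\geq\int m(A\nabla v\cdot\nabla v+pv^2)-C\omega E\geq cE$ for small
$\omega$. Hence
\[
4cE\leq\int(S+T)^2\leq2\int e^{2\Phi}|\el w|^2+C\int\kappa^2v^2 .
\]
The last term is at most $C\omega E$ and can be absorbed. Finally,
$0\leq\Phi-\phi\leq1$, $\sigma\leq s$, and
$e^{2\Phi}(s^2w^2+|\nabla w|^2)\leq C(s^2v^2+|\nabla v|^2)$, so
\eqref{carleman-ineq} follows.
\end{proof}

From now on $\omega$ denotes the number given by Lemma \ref{carleman}.

\subsection{A compactness lemma at the interface}

\begin{lem}\label{layer}
For every $\eta>0$ there is an integer $N\geq1$, depending only on $\eta,n,\mu$,
such that every solution for an operator in $\V(Q_3,1/N)$ satisfies
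\[
\|u\|_{H^1(Q_1)}^2\leq\eta\|u\|_{H^1(Q_3)}^2+N\|u\|_{H^1(Q_3\cap\{y>2\})}^2 .
\]
\end{lem}

\begin{proof}
Otherwise, for every $N$ there are an operator $\el_N\in\V(Q_3,1/N)$ and a
solution $u_N$ with
\[
\|u_N\|_{H^1(Q_1)}=1,\qquad \|u_N\|^2_{H^1(Q_3)}\leq1/\eta,\qquad
\|u_N\|^2_{H^1(Q_3\cap\{y>2\})}\leq1/N .
\]
Along a subsequence, $u_N\to u$ weakly in $H^1(Q_3)$ and strongly in $L^2(Q_3)$,
and the leading coefficients converge in $L^\infty$ to a matrix $A$ which equals a
constant elliptic matrix $A^\pm$ for $\pm y>0$. Then $\nabla\cdot(A\nabla u)=0$ in
$Q_3$, and $u=0$ for $y>2$. By analyticity, $u=0$ for $y>0$. Therefore
$A\nabla u=A^-\nabla u$ almost everywhere, and $\nabla\cdot(A^-\nabla u)=0$ in all
of $Q_3$. By analyticity again, $u=0$ in $Q_3$. Caccioppoli's inequality now gives
$1\leq C\|u_N\|_{Q_3}\to0$, a contradiction.
\end{proof}

\section{Propagation of smallness across a flat interface}\label{FLAT}

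\begin{thm}\label{crossing}
There exist $\rho,\theta\in(0,1)$ and $C$, depending only on $n$ and $\mu$, such
that every solution for an operator in $\V(B_1,\omega)$ satisfies
\[
\|u\|_{B_\rho}\leq C\|u\|_{B_1\cap\{y>\rho\}}^{\theta}\|u\|_{B_1}^{1-\theta}.
\]
\end{thm}

\begin{proof}
Let $\alpha_-=1/\omega$, let $\alpha_+\geq\alpha_-$ be a number to be chosen, and
let $\sigma\geq1$. Until $\alpha_+$ is chosen, no constant depends on it, and no
constant ever depends on $\sigma$. Define
\[
g(y)=\alpha_\pm(y+y^2)\quad\text{for }\pm y\geq0,\qquad
W=e^{-2\sigma|x|^2}\big(\sigma^2u^2+|\nabla u|^2\big),
\]
\[
J(t_1,t_2)=\int_{B_{1/8}\cap\{t_1<\sigma y<t_2\}}W,\qquad
R=\int_{B_{1/4}\setminus B_{1/8}}e^{2\sigma g}W .
\]

\emph{Step 1: the two sides.} Take $\chi\in C_0^\infty(B_{1/4})$ with $\chi=1$ on
$B_{1/8}$, and $\zeta\in C^\infty(\R)$ with $\zeta=0$ on $(-\infty,\frac12]$ and
$\zeta=1$ on $[1,\infty)$. For either sign, $w=\chi\,\zeta(\pm\sigma y)\,u$ is in
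$H^2$ and has compact support in $B_{1/4}\cap\{\pm y>0\}$. It satisfies
$|\el w|^2\leq C\sigma^2(\sigma^2u^2+|\nabla u|^2)$. In
$B_{1/8}\cap\{\pm\sigma y>1\}$ we have $w=u$ and $\el w=0$. Lemma \ref{carleman}
with $s=\alpha_\pm\sigma$ gives, after division by $\sigma^2$,
\begin{equation}\label{sides}
\int_{B_{1/8}\cap\{\pm\sigma y>1\}}\big(\sigma^{-1}+e^{-\sigma|y|}\big)e^{2\sigma g}W
\leq C\int_{B_{1/8}\cap\{0<\pm\sigma y<1\}}e^{2\sigma g}W+CR .
\end{equation}
In $B_{1/4}\cap\{-3<\sigma y<0\}$ we have $-3\alpha_-\leq\sigma g\leq0$. So the
lower sign gives
\[
J(-3,-1)\leq CJ(-1,0)+CR .
\]
Put $\Lambda=e^{2\sigma g(1/\sigma)}$, so that
$e^{2\alpha_+}\leq\Lambda\leq e^{4\alpha_+}$. The weight $e^{2\sigma g}$ is at most
$\Lambda$ for $0<\sigma y<1$, at least $\Lambda$ for $\sigma y>1$, and at least
$\Lambda^2$ for $\sigma y>2$. So the upper sign gives
\[
\Lambda J(1,2)+\Lambda^2J(2,3)\leq C\Lambda J(0,1)+CR .
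\]
Dividing this by $\Lambda$ and adding the two estimates, we obtain
\begin{equation}\label{outer}
J(-3,3)+e^{2\alpha_+}J(2,3)\leq C'\big(J(-1,1)+R\big),
\end{equation}
where $C'$ depends only on $n$ and $\mu$.

\emph{Step 2: the layer.} Let $\eta>0$, let $N$ be given by Lemma \ref{layer}, and
let $\sigma\geq\sigma_0=\max(N,32\sqrt n)$. Consider the cubes $P+Q_{1/\sigma}$,
with $P\in\frac2\sigma\mathbb Z^{n-1}\times\{0\}$, that meet $B_{1/8}$. They cover
$B_{1/8}\cap\{|\sigma y|<1\}$ up to a null set. The larger cubes $P+Q_{3/\sigma}$
lie in $B_{1/4}$ and overlap at most $3^{n-1}$ times, and on each of them
$e^{-2\sigma|x|^2}$ varies by a factor of at most $e^{6\sqrt n}$. Apply Lemma
\ref{layer} to $u(P+\sigma^{-1}\,\cdot)$, multiply by
$\sigma^{2-n}e^{-2\sigma|P|^2}$, and sum over $P$. The integral of $W$ over the
parts of the cubes outside $B_{1/8}$ is at most $CR$, because
$\sigma g\geq-3\alpha_-$ there. Thus
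\begin{equation}\label{inner}
J(-1,1)\leq C''\eta\big(J(-3,3)+R\big)+C''N\big(J(2,3)+R\big),
\end{equation}
where $C''$ depends only on $n$ and $\mu$.

Now fix $\eta=1/(2C'C'')$, which determines $N$ and $\sigma_0$, and then fix
$\alpha_+\geq\alpha_-$ so that $\eta e^{2\alpha_+}\geq N$. All these numbers depend
only on $n$ and $\mu$. By \eqref{inner} and \eqref{outer},
\[
J(-1,1)\leq C''\eta\big(J(-3,3)+e^{2\alpha_+}J(2,3)\big)+CR
\leq\tfrac12J(-1,1)+CR .
\]
Hence $J(-1,1)\leq CR$. Since $e^{2\sigma g}\leq e^{4\alpha_+}$ in the layer,
\eqref{sides} now yields $\int_{B_{1/8}}e^{2\sigma g}W\leq C\sigma R$. With
$\varphi=g(y)-|x|^2$, this implies
\begin{equation}\label{glued}
\int_{B_{1/8}}e^{2\sigma\varphi}u^2\leq
C\sigma\int_{B_{1/4}\setminus B_{1/8}}e^{2\sigma\varphi}\big(u^2+|\nabla u|^2\big),
\qquad\sigma\geq\sigma_0 .
\end{equation}

\emph{Step 3: the choice of $\sigma$.} The function $\varphi$ is continuous,
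vanishes at the origin, and is negative on the compact set
$\{\frac18\leq|X|\leq\frac14,\ y\leq0\}$. So there are $\beta>0$ and
$\rho\in(0,\frac18)$, depending only on $n$ and $\mu$, such that
\[
\varphi\geq-\beta\ \text{ on }B_\rho,\qquad
\varphi\leq-3\beta\ \text{ on }(B_{1/4}\setminus B_{1/8})\cap\{y\leq2\rho\}.
\]
Split the right side of \eqref{glued} at $y=2\rho$ and apply Caccioppoli's
inequality to each part. For some $k=k(n,\mu)>0$ this gives
\[
\|u\|_{B_\rho}\leq C\big(e^{k\sigma}\|u\|_{B_1\cap\{y>\rho\}}
+e^{-\beta\sigma}\|u\|_{B_1}\big),\qquad\sigma\geq\sigma_0 .
\]
After enlarging $C$, this holds trivially for $0\leq\sigma\leq\sigma_0$ too. Choose
$\sigma\geq0$ to make the two terms equal, or let $\sigma\to\infty$ if the first
one vanishes. The theorem follows with $\theta=\beta/(k+\beta)$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{PROOF}

The remaining arguments are routine. Since Theorem \ref{crossing} also applies
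when there is no jump, it can be used on both sides of the interface as well as
across it.

\subsection{Three balls inequality}

\begin{thm}\label{three-balls}
Let $0<r<\frac12$. There exist $C$ and $\tau\in(0,1)$, depending only on
$n,\mu,r$, such that for every ball $B\subset B_{1/2}$ of radius $r$, and every
solution for an operator in $\V(B_1,\omega)$,
\[
\|u\|_{B_{1/2}}\leq C\|u\|_B^\tau\|u\|_{B_1}^{1-\tau}.
\]
\end{thm}

\begin{proof}
Every such $B$ contains one of finitely many fixed balls of radius $r/2$. It is
therefore enough to treat a fixed ball $B\subset B_1$, with constants that may
depend on it. Call a set $E\subset B_1$ \emph{controlled} if
$\|u\|_E\leq C\|u\|_B^\tau\|u\|_{B_1}^{1-\tau}$ for some $C$ and $\tau\in(0,1)$
independent of the operator and of the solution. Since $\tau$ may always be
decreased, finite unions of controlled sets are controlled. Let $G\supset B$ be
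the union of all open controlled sets. Compact subsets of $G$ are controlled, so
it suffices to show that $G=B_1$.

Let $\overline{B_t(P)}\subset B_1$ and let $e$ be a unit vector. Suppose either
that $B_t(P)$ does not meet $\{y=0\}$, or that $P\in\{y=0\}$ and $e=\pm e_n$. After
a translation, an orthogonal map and a dilation, Theorem \ref{crossing} gives
\[
\|u\|_{B_{\rho t}(P)}\leq C\|u\|_K^\theta\|u\|_{B_1}^{1-\theta},\qquad
K=\{X:\ |X-P|\leq t,\ (X-P)\cdot e\geq\rho t\}.
\]
Consequently
\begin{equation}\label{rule}
K\subset G\quad\Longrightarrow\quad P\in G .
\end{equation}

We claim that if $G$ meets one of the open half balls $H=B_1\cap\{\pm y>0\}$, then
it contains $H$. If not, take $Y\in G$ very close to a point of $H\cap\pr G$, and
let $P$ be a point outside $G$ nearest to $Y$. Then $P\in H$, and
$B_d(Y)\subset G$ with $d=|Y-P|$. For $e=(Y-P)/d$ and small $t<2\rho d$, every
$X\in K$ satisfies
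\[
|X-Y|^2\leq t^2-2\rho td+d^2<d^2 .
\]
So $K\subset G$, and \eqref{rule} gives $P\in G$, a contradiction.

Thus $G$ contains one of the half balls. By \eqref{rule} it contains
$B_1\cap\{y=0\}$. Being open, it meets the other half ball, and so contains that
one too.
\end{proof}

We return to the setting of Theorem \ref{main}. From here on, constants depend
only on $n,\lambda,M,K_1,K_2,r_0,K_0$.

\begin{cor}\label{local}
There exist $h_0>0$, $C\geq1$ and $\tau\in(0,1)$ such that, if $0<h<h_0$,
$t=h/100$ and $B_h(P)\subset\Omega$, then every $u$ as in Theorem \ref{main}
satisfies
\begin{equation}\label{local-ineq}
\|u\|_{B_{3t}(P)}+\ep\leq
C\big(\|u\|_{B_t(P)}+\ep\big)^\tau\big(\|u\|_{B_h(P)}+\ep\big)^{1-\tau}.
\end{equation}
\end{cor}

\begin{proof}
If $h_0$ is small, Poincar\'e's inequality and the Lax--Milgram theorem provide
$u_0\in H^1_0(B_h(P))$ with $\el u_0=f+\nabla\cdot F$ and
$\|u_0\|_{B_h(P)}\leq Ch\ep\leq\ep$. Replacing $u$ by $u-u_0$, we see that it is
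enough to prove \eqref{local-ineq} when $\el u=0$ in $B_h(P)$ and $\ep=0$. We use
Theorem \ref{three-balls} with $\mu=\min(\lambda/4,1/(4nM))$ and $r=1/72$.

If $B_{6t}(P)$ does not meet $\Sigma$, then for small $h_0$ the function
$u(P+6t\,\cdot)$ is a solution for an operator in $\V(B_1,\omega)$, and Theorem
\ref{three-balls} gives the result.

Otherwise, use the coordinates of Definition \ref{def-sigma} at a point of
$\Sigma\cap B_{6t}(P)$, so that $|P|<6t$, and let $\Psi(x,y)=(x,y-\psi(x))$. If
$h_0$ is small, $\Psi$ and $\Psi^{-1}$ are Lipschitz with constant $2$ on
$\{|x|<h_0\}$. They preserve volume and fix the origin. Hence
\[
B_{t/2}(\Psi(P))\subset\Psi(B_t(P)),\qquad
\Psi(B_{3t}(P))\subset B_{18t},\qquad
\Psi^{-1}(B_{36t})\subset B_h(P).
\]
The function $X\mapsto u(\Psi^{-1}(36tX))$ is a solution in $B_1$ for the operator
with coefficients
\[
\Psi'A\,\Psi'^{\,T},\qquad 36t\,\Psi'b,\qquad (36t)^2q,
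\]
evaluated at $\Psi^{-1}(36tX)$, where $\Psi'$ is the Jacobian matrix. Since $\Psi'$
is Lipschitz, this operator belongs to $\V(B_1,Ct)$, and so to $\V(B_1,\omega)$ if
$h_0$ is small. Theorem \ref{three-balls} and the three inclusions give the result.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may assume that $\|u\|_\Omega+\ep>0$. Let $t=h/100$, and let
$P_1=x_0,P_2,\ldots,P_N$ be a maximal family of points of $D$ at mutual distances
at least $t$. The balls $B_{t/2}(P_j)$ are disjoint and lie in $\Omega$, so
$N\leq C_2|\Omega|/h^n$. The balls $B_t(P_j)$ cover the connected set $D$, so each
of them is joined to $B_t(x_0)$ by a chain of at most $N$ of these balls in which
consecutive ones intersect. Put
\[
z_j=\frac{\|u\|_{B_t(P_j)}+\ep}{\|u\|_\Omega+\ep}\leq1 .
\]
If $B_t(P_i)$ and $B_t(P_j)$ intersect, then $B_t(P_j)\subset B_{3t}(P_i)$, and
Corollary \ref{local} gives $z_j\leq Cz_i^\tau$. Iterating along a chain, we find
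for every $j$
\[
z_j\leq C^{\frac1{1-\tau}}z_1^{\tau^N}\leq C^{\frac1{1-\tau}}z_1^\delta,
\qquad\delta=\tau^{\frac{C_2|\Omega|}{h^n}} .
\]
Therefore
\[
\|u\|_D\leq\Big(\sum_{j=1}^N\|u\|_{B_t(P_j)}^2\Big)^{\frac12}
\leq N^{\frac12}C^{\frac1{1-\tau}}
\big(\|u\|_{B_t(x_0)}+\ep\big)^\delta\big(\|u\|_\Omega+\ep\big)^{1-\delta}.
\]
Since $t<r$ and $N\leq C_2|\Omega|/h^n$, the theorem is proved. \qed

\section{Consequences and remarks}\label{REMARKS}

For consequences of Theorem \ref{main}, including stability for the Cauchy problem
and quantitative Runge approximation, we refer to \cite[Section 5]{CW}. The proof
above uses only that $\nabla\psi$ is Lipschitz, so it applies unchanged to
$C^{1,1}$ interfaces.

Because we argue by compactness, we obtain no numerical values for the constants,
although they depend only on the parameters listed in Theorem \ref{main}. Nor do
we recover the estimates for traces in \cite{LL,DFLVW}, or the sharp condition on
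$\alpha_+/\alpha_-$ found in \cite{LL}. None of these is needed for
Theorem \ref{main}.

\end{document}
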